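\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pb}{\overline{\mathbb P}}
\newcommand{\Eb}{\overline{\mathbb E}}
\newcommand{\F}{\mathcal F}
\newcommand{\f}{\mathfrak f}
\newcommand{\eps}{\varepsilon}
\newcommand{\pcr}{\vec p_{\textup{cr}}}
\newcommand{\lra}{\leftrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Zero temperature limit by semicontinuity]{Open paths in oriented percolation and the zero temperature limit: a proof by semicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

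\begin{abstract}
We give a short proof of a theorem of Fukushima and Junk: the exponential growth rate of the number of open paths in super-critical oriented percolation is the zero temperature limit of a directed polymer free energy, and it is continuous in the percolation parameter. The proof consists of two one-sided finite volume bounds and uses no concentration inequality. In a separate part, we also shorten the proof of their uniform rates of convergence.
\end{abstract}

\maketitle

\section{Introduction}
When the origin percolates in super-critical oriented percolation, the number of open paths of length $n$ grows exponentially. Garet, Gou\'er\'e and Marchand~\cite{GGM17} showed that the growth rate exists and is deterministic. Allowing a path to cross closed sites, at the price of a factor $e^{-\beta}$ for each, turns the path count into the partition function of a directed polymer. Fukushima and Junk~\cite{FJ22} proved that its free energy tends to the growth rate as $\beta\to\infty$, and that the growth rate is continuous in the percolation parameter $p$. They derive both facts from rates of convergence that are uniform in $\beta$ and $p$, whose proofs take up most of their paper. We are not aware of another proof.

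This article contains two arguments, independent of each other apart from a common toolbox:
\begin{itemize}
\item The first proves both continuity statements directly, in every dimension and in the whole super-critical phase. It is complete at the end of Section~\ref{sec:bounds}.
\item The second, in Sections~\ref{sec:conc} and~\ref{sec:nonrand}, recovers the uniform rates of~\cite{FJ22} in a slightly sharper form, treating all temperatures at once.
\end{itemize}

\section{Setting and known results}
The model is that of~\cite{FJ22}. Fix $d\ge1$, write $|\cdot|$ for the $\ell^1$-norm and put $\kappa:=\log(2d+1)$. Let $U(t,x)$, $(t,x)\in\Z\times\Z^d$, be independent and uniform on $[0,1]$ under $\PP$, and let $\F_n$ be generated by the variables with $1\le t\le n$. A site is \emph{$p$-open} if $U(t,x)\le p$. The notation $\PP_p$, $\EE_p$ signals that ``open'' means $p$-open and that $\omega(t,x):=\mathbf 1_{\{U(t,x)>p\}}$ marks the closed sites. The shift $\theta_{t,x}$ moves the site $(t,x)$ to the origin.

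A \emph{path} is a map $\pi\colon\{s,\dots,t\}\to\Z^d$ with steps of norm at most one. Its \emph{energy} is $\sum_{s<i\le t}\omega(i,\pi(i))$, so the first site is not counted, and the path is \emph{open} if the energy is zero. We write $(s,A)\lra(t,B)$ if an open path leads from $\{s\}\times A$ to $\{t\}\times B$, and $(s,A)\lra\infty$ if an infinite open path starts in $\{s\}\times A$. For $\beta\in[0,\infty]$, let
\[
H_n(\omega,\pi):=\sum_{i=1}^n\omega(i,\pi(i)),\qquad Z_n^\beta:=\sum_\pi e^{-\beta H_n(\omega,\pi)},
\]
where the sum is over the $e^{\kappa n}$ paths of length $n$ from $(0,0)$. With the conventions $\infty\cdot0=0$ and $e^{-\infty}=0$, the variable $N_n:=Z_n^\infty$ counts the open ones. Set
\[
\tau=\tau_p:=\inf\{n\ge1:N_n=0\},\qquad \rho(p):=\PP_p(\tau=\infty),\qquad \pcr:=\inf\{p:\rho(p)>0\},
\]
and $\Pb_p:=\PP_p(\,\cdot\mid\tau=\infty)$ for $p\in(\pcr,1]$. The following result defines the quantity we study.

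\begin{theorem}[\cite{CSY03} for $\beta<\infty$, \cite{GGM17} for $\beta=\infty$]\label{thm:exist}
For $p\in(\pcr,1]$ and $\beta\in[0,\infty]$, there is a constant $\f(\beta,p)\in[0,\kappa]$ such that $\frac1n\log Z_n^\beta\to\f(\beta,p)$ holds $\Pb_p$-almost surely.
\end{theorem}

For finite $\beta$ the convergence holds $\PP_p$-almost surely, so $\f(\beta,p)$ is the usual free energy. The paper~\cite{GGM17} is written for bond percolation; for sites, see \cite[Theorem~2.2]{FJ22} and Remark~\ref{rem:exist} below. Like $Z_n^\beta$, the function $\f$ is non-increasing in $\beta$ and non-decreasing in $p$.

\section{Main results}
We bound $\f$ from each side by an expectation involving finitely many sites. With $\Lambda_n:=\{0,\dots,n-1\}^d$ and $\log_+x:=\log\max(x,1)$, define
\[
W_n^\beta:=\max_{x\in\Lambda_n}Z_n^\beta\circ\theta_{0,x},\qquad V_n:=\min_{n\le t\le2n}\log_+N_t .
\]

\begin{proposition}\label{prop:upper}
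Let $p\in(\pcr,1]$.
\begin{enumerate}
\item[(i)] For all $\beta\in[0,\infty]$, $n\in\N$ and $0<\lambda\le n$,
\[
e^{\lambda\f(\beta,p)}\le3^d\,\EE_p\big[(W_n^\beta)^{\lambda/n}\big].
\]
\item[(ii)] For every $\eps>0$, we have $\PP_p\big(W_n^\infty>e^{(\f(\infty,p)+\eps)n}\big)\to0$ as $n\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:lower}
For each $p_0\in(\pcr,1]$ there is $C>0$ such that, for all $p\in[p_0,1]$ and $n\in\N$,
\[
n\rho(p)\f(\infty,p)\ge\EE_p[V_n]-C\log(n+1).
\]
\end{proposition}

These bounds give the main theorem, which is \cite[Theorem~3.3]{FJ22}.

\begin{theorem}\label{thm:main}
If $p\in(\pcr,1]$, then
\[
\lim_{\beta\to\infty}\f(\beta,p)=\f(\infty,p)\qquad\text{and}\qquad\lim_{q\to p}\f(\infty,q)=\f(\infty,p).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Propositions~\ref{prop:upper} and~\ref{prop:lower}]
For fixed $n\ge\lambda>0$, the expectation $\EE_q[(W_n^\beta)^{\lambda/n}]$ is a finite sum of continuous functions of $(e^{-\beta},q)\in[0,1]^2$. Hence Proposition~\ref{prop:upper}(i) yields
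\[
\limsup_{(\beta,q)\to(\infty,p)}e^{\lambda\f(\beta,q)}\le3^d\,\EE_p\big[(W_n^\infty)^{\lambda/n}\big],
\]
where the values $\beta=\infty$ and $q=p$ are allowed on the left. The integrand is at most $e^{\lambda\kappa}$. By Proposition~\ref{prop:upper}(ii), the upper limit of the right-hand side as $n\to\infty$ is therefore at most $3^de^{\lambda\f(\infty,p)}$. Take logarithms, divide by $\lambda$ and let $\lambda\to\infty$ to get
\begin{equation}\label{eq:usc}
\limsup_{(\beta,q)\to(\infty,p)}\f(\beta,q)\le\f(\infty,p).
\end{equation}
Since $\f(\beta,p)\ge\f(\infty,p)$, the first limit follows.

By~\eqref{eq:usc} and monotonicity, the second limit only requires a lower bound as $q\uparrow p$. Fix $p_0\in(\pcr,p)$. As $\EE_q[V_n]$ is a polynomial in $q$ and $\rho(q)\le\rho(p)$, Proposition~\ref{prop:lower} gives
\[
\rho(p)\liminf_{q\uparrow p}\f(\infty,q)\ge\frac{\EE_p[V_n]-C\log(n+1)}n .
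\]
By Theorem~\ref{thm:exist}, $V_n/n\in[0,\kappa]$ converges $\PP_p$-almost surely to $\f(\infty,p)\mathbf 1_{\{\tau=\infty\}}$. So the right-hand side tends to $\rho(p)\f(\infty,p)$.
\end{proof}

The next statement concerns the speed of convergence. Put $\psi_n:=n^{1/2}(\log n)^{3/2}$.

\begin{theorem}\label{thm:rates}
For $p_0\in(\pcr,1]$ and $r>0$ there is $C>0$ such that, for all $\beta\in[0,\infty]$, $p\in[p_0,1]$ and $n\ge2$,
\begin{gather*}
\Pb_p\big(\big|\log Z_n^\beta-\Eb_p[\log Z_n^\beta]\big|\ge C\psi_n\big)\le Cn^{-r},\\
\big|\Eb_p[\log Z_n^\beta]-n\f(\beta,p)\big|\le C\psi_n .
\end{gather*}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:rates} implies \cite[Theorems~3.1 and~3.2]{FJ22}, which are stated on the scale $n^{1/2+\delta}$ with $\delta>0$. Thus all three main results of that paper are covered.
\end{remark}

\section{Technical difficulty and new idea}
The zero temperature limit is an exchange of the limits $n\to\infty$ and $\beta\to\infty$. The standard fluctuation bounds for $\log Z_n^\beta$ do not justify it, because they blow up with $\beta$. In~\cite{FJ22} they are replaced by uniform bounds, obtained by inserting a slab of fresh environment and repairing every path, open or not, across the slab.

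Our starting point is that uniform convergence is more than is needed. Comets and Vargas~\cite{CV06} bound the free energy from above by a fractional moment in finite volume. Such a bound is continuous in $(\beta,q)$, so~\eqref{eq:usc} follows once the bound is asymptotically sharp at the single point $(\infty,p)$. Their bound involves a sum over order $n^d$ endpoints, and they prove its sharpness for finite $\beta$ by concentration. We group the endpoints into boxes, as in the coarse graining of Lacoin~\cite{L10}, but take boxes of side $n$. The factor $n^d$ becomes $3^d$, and the exponent can then be as small as $\lambda/n$. This makes the integrand bounded, so convergence in probability does the job of concentration. The remaining work concerns only open paths, at one value of $p$.

For the lower bound, we restart the process from the endpoint that carries most paths until it survives, and apply the law of large numbers. Regeneration and the rerouting of paths through the coupled zone both appear in~\cite{GGM17}, and the choice of the best endpoint appears in~\cite{FJ22}. Left and right continuity are also treated separately in~\cite{GMT15}, for the asymptotic shape of the contact process.

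For Theorem~\ref{thm:rates} we do use the slab of Fukushima and Junk, and three changes make the argument short. We subtract the minimal energy from $H_n$, which removes the conditioning on survival. We restart from energy minimizers, which handles all $\beta$ and $p$ together. Finally, one unconditional estimate controls both signs of the martingale increments. The good events of~\cite{FJ22} and its second surgery, for the non-random fluctuations, are then unnecessary.

\section{Toolbox}
The positive constants $c$ and $C$ may change from line to line.

\subsection{Known results}
We use two classical estimates, each for a fixed parameter only. The first says that finite clusters are short, and the second that the coupled zone grows linearly. References are given in the appendix.

\begin{theorem}\label{thm:perc}
For each $p\in(\pcr,1]$ there are $v,c,C>0$ such that, for all $k\in\N$,
\begin{align}
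\PP_p(k\le\tau<\infty)&\le Ce^{-ck},\label{eq:finite}\\
\PP_p(\{\tau=\infty\}\setminus\mathcal C_k)&\le Ce^{-ck}.\label{eq:coupled}
\end{align}
Here $\mathcal C_k$ is the event that $(0,0)\lra(k,y)$ for every $y$ with $|y|\le vk$ and $(0,\Z^d)\lra(k,y)$.
\end{theorem}

\subsection{Restarting}
The following is a form of the classical restart argument, see~\cite{D91,GM12}. As in~\cite{GM12}, running it at a smaller parameter will give uniform constants.

\begin{lemma}\label{lem:restart}
Let $p\in(\pcr,1]$ and $n\ge0$, and let $(X_t)_{t\ge0}$ be a $\Z^d$-valued process adapted to $(\F_t)$. There is an almost surely finite random time $\sigma\ge n$ with the following properties.
\begin{enumerate}
\item[(i)] The environment $\theta_{\sigma,X_\sigma}U$ at positive times has law $\Pb_p$ and is independent of the past $(\sigma,(U(t,\cdot))_{1\le t\le\sigma})$. In particular, an infinite $p$-open path starts from $(\sigma,X_\sigma)$.
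\item[(ii)] We have $\EE[\sigma-n]=\EE[\tau_p;\tau_p<\infty]/\rho(p)$ and $\PP(\sigma-n>\ell)\le Ce^{-c\ell}$ for $\ell\ge0$, with constants depending only on $d$ and $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define stopping times by $T_0:=n$ and $T_{i+1}:=T_i+\tau_p\circ\theta_{T_i,X_{T_i}}$, as long as $T_i<\infty$. For each $t$, the environment $\theta_{t,X_t}U$ at positive times is a copy of $U$ independent of $\F_t$. So the increments, up to the first infinite one, are independent copies of $\tau_p$. Let $\sigma$ be the last finite $T_i$. Then
\[
\{\sigma=t\}=\{T_i=t\text{ for some }i\}\cap\{\tau_p\circ\theta_{t,X_t}=\infty\},
\]
and the first event on the right is in $\F_t$. This proves (i). Moreover,
\[
\EE[\sigma-n]=\sum_{i\ge0}(1-\rho(p))^i\,\EE[\tau_p;\tau_p<\infty],\qquad
\EE[e^{c(\sigma-n)}]=\rho(p)\sum_{i\ge0}\EE[e^{c\tau_p};\tau_p<\infty]^i .
\]
By~\eqref{eq:finite}, the ratio of the last series tends to $1-\rho(p)<1$ as $c\downarrow0$, and (ii) follows.
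\end{proof}

\section{Finite volume bounds}\label{sec:bounds}

\subsection{Upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:upper}(i)]
For a path $\pi$ of length $kn$ from the origin, define $z_0,\dots,z_{k-1}\in\Z^d$ by $\pi(in)\in nz_i+\Lambda_n$. Since $z_0=0$ and $z_{i+1}-z_i\in\{-1,0,1\}^d$, at most $3^{dk}$ sequences $z$ occur. Summing over the $k$ pieces of the path, beginning with the last, we get
\[
Z_{kn}^\beta\le\sum_z\prod_{i=0}^{k-1}W_n^\beta\circ\theta_{in,nz_i}.
\]
The factors in each product are independent, and $x\mapsto x^{\lambda/n}$ is subadditive. Hence
\[
\EE_p\big[(Z_{kn}^\beta)^{\lambda/n}\big]\le\Big(3^d\,\EE_p\big[(W_n^\beta)^{\lambda/n}\big]\Big)^k .
\]
For any $\eps>0$ and large $k$, the left-hand side is at least $\frac12\rho(p)e^{\lambda k(\f(\beta,p)-\eps)}$ by Theorem~\ref{thm:exist}. Take $k$-th roots, and let $k\to\infty$ and then $\eps\to0$.
\end{proof}

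\begin{proof}[Proof of Proposition~\ref{prop:upper}(ii)]
We reduce the $n^d$ starting points to a bounded number. Fix $\delta\in(0,1)$ with $\kappa\delta\le\eps/3$ and put $m:=\lceil\delta n\rceil$. Cover $[-2n,2n]^d\cap\Z^d$ by $J$ balls of radius $vm/2$ with centers in $\Z^d$, where $J$ does not depend on $n$. Fix $R\in\N$ and let $S$ be the set of sites within distance $R$ of a center, so that $|S|\le J(2R+1)^d$. Consider the following events:
\begin{enumerate}
\item[(a)] every center is within distance $R$ of some $u$ with $(0,u)\lra\infty$;
\item[(b)] $\theta_{0,u}\omega\in\mathcal C_m$ for every $u\in S$ with $(0,u)\lra\infty$;
\item[(c)] $N_n\circ\theta_{0,u}\le e^{(\f(\infty,p)+\eps/3)n}$ for every $u\in S$.
\end{enumerate}
The probabilities of (b) and (c) tend to one as $n\to\infty$, by~\eqref{eq:coupled} and Theorem~\ref{thm:exist}.

Suppose that all three events occur and that $vm/2\ge R$. Let $\pi$ be an open path of length $n$ from $(0,x)$, where $x\in\Lambda_n$. Then $\pi(m)$ lies in one of the balls, so (a) and (b) provide an open path from $\{0\}\times S$ to $(m,\pi(m))$. Substitute it for the first $m$ steps of $\pi$. For a given $x$, at most $e^{\kappa m}$ paths have the same image. Thus, for large $n$,
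\[
W_n^\infty\le e^{\kappa m}\sum_{u\in S}N_n\circ\theta_{0,u}\le e^{(\f(\infty,p)+\eps)n}.
\]
It follows that
\[
\limsup_{n\to\infty}\PP_p\big(W_n^\infty>e^{(\f(\infty,p)+\eps)n}\big)\le J\,\PP_p\big((0,u)\not\lra\infty\text{ for all }|u|\le R\big).
\]
The right-hand side vanishes as $R\to\infty$, since $\rho(p)>0$ and spatial shifts are ergodic.
\end{proof}

At this point~\eqref{eq:usc}, and with it the zero temperature limit, is proved.

\subsection{Lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Constants depend only on $d$ and $p_0$. Let $N_t(x)$ count the $p$-open paths from $(0,0)$ to $(t,x)$, and let $X_t$ maximize $N_t(x)$ over $|x|\le t$, with ties broken by a fixed rule. Then
\begin{equation}\label{eq:best}
N_t(X_t)\ge(2t+1)^{-d}N_t .
\end{equation}

First apply Lemma~\ref{lem:restart} to $(X_t)$ with parameter $p_0$ and starting time $0$, and call the resulting time $\sigma_0$. If $N_{\sigma_0}>0$, then $(0,0)\lra(\sigma_0,X_{\sigma_0})\lra\infty$ at parameter $p$. Hence $\tau_p\le\sigma_0$ on $\{\tau_p<\infty\}$, and $\EE[\tau_p;\tau_p<\infty]\le C$.

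Now apply the lemma with parameter $p$ and starting time $n$. Since $\rho(p)\ge\rho(p_0)$, the resulting time satisfies $\EE_p[\sigma-n]\le C$. Put $Y:=\log_+N_\sigma(X_\sigma)$. Up to a null set, $\{\tau_p=\infty\}$ equals $\{N_\sigma>0\}$, which is determined by the past of $\sigma$. So under $\Pb_p$ too, the environment seen from $(\sigma,X_\sigma)$ has law $\Pb_p$ and is independent of $(\sigma,Y)$. Repeating the construction in this environment, and so on, we obtain independent copies $(\sigma_i,Y_i)_{i\ge1}$ of $(\sigma,Y)$ under $\Pb_p$. Concatenation of open paths gives
\[
\log N_{\sigma_1+\dots+\sigma_k}\ge Y_1+\dots+Y_k .
\]
By Theorem~\ref{thm:exist} and the law of large numbers, $\f(\infty,p)\Eb_p[\sigma]\ge\Eb_p[Y]$. Multiplying by $\rho(p)$ and noting that $Y=0$ on $\{\tau_p<\infty\}$, we get
\[
\f(\infty,p)\big(n\rho(p)+C\big)\ge\EE_p[Y]\ge\EE_p[V_n]-d\log(4n+1)-\kappa n\,\PP_p(\sigma>2n).
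\]
The second inequality uses~\eqref{eq:best} on $\{\sigma\le2n\}$ and $V_n\le\kappa n$ elsewhere. Finally, $n\PP_p(\sigma>2n)\le C$ by Markov's inequality, and $\f(\infty,p)\le\kappa$.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete. The rest of the article concerns Theorem~\ref{thm:rates}.

\section{Concentration inequality}\label{sec:conc}
From now on $p\in[p_0,1]$ and $\beta\in[0,\infty]$. Constants depend only on $d$, $p_0$ and $r$, and $v$ is the constant of Theorem~\ref{thm:perc} at $p_0$. Define
\[
h_n:=\min_\pi H_n(\omega,\pi),\qquad F_n:=\log\sum_\pi e^{-\beta(H_n(\omega,\pi)-h_n)},\qquad a_n:=\EE_p[F_n],
\]
where $\pi$ ranges over the paths of length $n$ from the origin. For $\beta=\infty$, the sum counts the paths of minimal energy, a quantity studied in~\cite{DCKNPS}. We have
\begin{equation}\label{eq:F}
0\le F_n\le\kappa n\ \text{ always},\qquad F_n=\log Z_n^\beta\ \text{ on }\{\tau=\infty\}.
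\end{equation}

\begin{proposition}\label{prop:conc}
For every $r>0$ there is $C>0$ such that $\PP_p(|F_n-a_n|\ge C\psi_n)\le Cn^{-r}$ for all $n\ge2$.
\end{proposition}

\subsection{Paths of minimal energy}

\begin{lemma}\label{lem:ground}
Let $\ell\ge0$. With probability at least $1-Ce^{-c\ell}$, there is an infinite path $\gamma$ from the origin with $H_\ell(\omega,\gamma)=h_\ell$ whose sites at times $t>\ell$ are all $p_0$-open. In that case $h_m=h_\ell$ for all $m\ge\ell$.
\end{lemma}

\begin{proof}
Let $X_t$ be the endpoint of a minimizer of $H_t$, chosen by a fixed rule. Apply Lemma~\ref{lem:restart} with parameter $p_0$ and starting time $0$. Let $\gamma$ follow the minimizer to $(\sigma,X_\sigma)$ and then an infinite $p_0$-open path. For $m\ge\sigma$ we have $h_\sigma\le h_m\le H_m(\omega,\gamma)=h_\sigma$. So the assertions hold on $\{\sigma\le\ell\}$.
\end{proof}

\begin{lemma}\label{lem:split}
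Let $1\le\ell\le n$. With probability at least $1-Cn^de^{-c\ell}$, for all $i\ge0$,
\begin{equation}\label{eq:split}
\min_{|x|\le n}F_{\ell+i}\circ\theta_{n-\ell,x}-\kappa\ell\le F_{n+i}-F_n\le\max_{|x|\le n}F_{\ell+i}\circ\theta_{n-\ell,x},
\end{equation}
and in particular $|F_{n+i}-F_n|\le\kappa(\ell+i)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ground} and a union bound, we may assume that for each $|x|\le n$ the number $g_x:=h_{\ell+i}\circ\theta_{n-\ell,x}$ does not depend on $i\ge0$. Let $\pi$ range over the paths of length $n-\ell$ from the origin and put $G(\pi):=H_{n-\ell}(\omega,\pi)+g_{\pi(n-\ell)}$. Then $h_{n+i}=\min G$ for all $i$. Cutting paths at time $n-\ell$ gives
\[
e^{F_{n+i}}=\sum_\pi w_\pi\exp\big(F_{\ell+i}\circ\theta_{n-\ell,\pi(n-\ell)}\big),\qquad w_\pi:=e^{-\beta(G(\pi)-\min G)},
\]
also for $\beta=\infty$. The weights do not depend on $i$, and the case $i=0$ shows that $e^{F_n-\kappa\ell}\le\sum_\pi w_\pi\le e^{F_n}$. This implies~\eqref{eq:split}.
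\end{proof}

For $\ell\ge1$, set $L:=\lceil5/v\rceil\ell$ and $K:=L+2\ell+1$.

\begin{lemma}\label{lem:bridge}
Let $|y|\le2\ell+1$, and let $h'$ be the minimal energy of a path from $\{K-\ell\}\times\Z^d$ to $(K,y)$. With probability at least $1-Ce^{-c\ell}$, some path from $(0,0)$ to $(K,y)$ has energy at most $h_\ell+h'$.
\end{lemma}

\begin{proof}
Take $\gamma$ from Lemma~\ref{lem:ground} and put $u:=\gamma(\ell)$. Apply the same lemma, with $\ell-1$ in place of $\ell$, to the reversed environment $(t,x)\mapsto U(K-t,y+x)$. In the original coordinates, this gives a path $\gamma'$ coming from time $-\infty$ and ending at $(K,y)$, whose sites at times $t\le K-\ell$ are $p_0$-open. Among paths ending at $(K,y)$, it meets the fewest closed sites at times $K-\ell<t<K$. The last site is common to all these paths, so the restriction of $\gamma'$ to $[K-\ell,K]$ has energy $h'$.

Put $w:=\gamma'(K-\ell)$. Then $|u-w|\le4\ell+1\le v(K-2\ell)$, and at parameter $p_0$ we have both $(\ell,u)\lra\infty$ and $(\ell,\Z^d)\lra(K-\ell,w)$. By~\eqref{eq:coupled} at $p_0$ and a union bound over the at most $(2\ell+1)^d$ values of $u$, a $p_0$-open path joins $(\ell,u)$ to $(K-\ell,w)$, outside an event of probability at most $Ce^{-c\ell}$. Concatenate the three pieces.
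\end{proof}

\subsection{Removing a slab}
Fix $0\le k<n$ and $1\le\ell\le n$. Let $\omega'$ arise from $\omega$ by replacing the layers $k+1,\dots,k+1+L$ with a single layer $\eta$, an independent copy of $\omega(1,\cdot)$:
\[
\omega'(t,\cdot):=\begin{cases}\omega(t,\cdot),&t\le k,\\ \eta,&t=k+1,\\ \omega(t+L,\cdot),&t\ge k+2.\end{cases}
\]
The two environments have the same law. This is the slab coupling of~\cite{FJ22}.

\begin{lemma}\label{lem:slab}
There is $C_1>0$ such that $\PP_p\big(F_n(\omega')-F_n(\omega)>C_1\ell\big)\le Cn^de^{-c\ell}$.
\end{lemma}

\begin{proof}
Put $j:=\max(k,\ell)$ and $m:=n+\ell+1$. Outside an event of probability at most $Cn^de^{-c\ell}$, the following hold. In both environments, $h_t=h_\ell$ for all $t\ge\ell$ and the conclusion of Lemma~\ref{lem:split} is valid. In addition, the conclusion of Lemma~\ref{lem:bridge} is valid in $\theta_{j-\ell,x}\omega$ for all $|x|\le n$ and $|y|\le2\ell+1$.

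To a path $\pi$ of length $m$ from the origin we assign a path $\hat\pi$ of length $m+L$. Set $\hat\pi(t):=\pi(t)$ for $t\le j-\ell$ and $\hat\pi(t+L):=\pi(t)$ for $t\ge j+\ell+1$, and fill the gap of $K$ steps with a path from Lemma~\ref{lem:bridge}. The last $\ell$ layers of the gap are the layers $j+2,\dots,j+\ell+1$ of $\omega'$, so the term $h'$ is at most the energy of $\pi$ in these layers. Consequently,
\[
H_{m+L}(\omega,\hat\pi)\le A+H_m(\omega',\pi)-H_j(\omega',\pi),\qquad A:=H_{j-\ell}(\omega,\pi)+h_\ell(\theta_{j-\ell,\pi(j-\ell)}\omega).
\]
We claim that
\[
A-h_\ell(\omega)\le H_j(\omega',\pi)-h_\ell(\omega').
\]
If $k\ge\ell$, the environments agree up to time $j$, so $A\le H_j(\omega',\pi)$ and $h_\ell(\omega)=h_\ell(\omega')$. If $k<\ell$, then $j=\ell$, the left-hand side is zero and the right-hand side is non-negative. The two displays together give
\[
H_{m+L}(\omega,\hat\pi)-h_{m+L}(\omega)\le H_m(\omega',\pi)-h_m(\omega').
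\]
At most $e^{2\kappa\ell}$ paths $\pi$ have the same image $\hat\pi$, and hence $F_m(\omega')\le F_{m+L}(\omega)+2\kappa\ell$. By Lemma~\ref{lem:split}, changing both lengths to $n$ costs at most $C\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
Take $\ell:=\lceil C_2\log n\rceil$, with $C_2$ so large that the bound in Lemma~\ref{lem:slab} is at most $Cn^{-r-2}$, and put $b:=C_1\ell$. We may assume that $n$ is large, so that $\ell\le n$. For $0\le k<n$, let
\[
\Delta_k:=\EE_p[F_n\mid\F_{k+1}]-\EE_p[F_n\mid\F_k],\qquad D:=F_n(\omega')-F_n(\omega),
\]
and view $\Delta_k$ as a function of the first $k+1$ layers of $\omega$. The environments $\omega$ and $\omega'$ share their first $k$ layers, and the later layers of each are independent of the first $k+1$ layers of the other. Therefore
\[
\EE_p\big[D\bigm|(\omega(t,\cdot))_{t\le k+1}\big]=-\Delta_k(\omega),\qquad
\EE_p\big[D\bigm|(\omega'(t,\cdot))_{t\le k+1}\big]=\Delta_k(\omega').
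\]
Apply Jensen's inequality to both identities. With~\eqref{eq:F} and Lemma~\ref{lem:slab}, this yields
\[
\EE_p[(|\Delta_k|-b)_+]\le2\,\EE_p[(D-b)_+]\le2\kappa n\,\PP_p(D>b)\le Cn^{-r-1}.
\]
Let $\Delta_k'$ be $\max(-b,\min(\Delta_k,b))$ minus its conditional mean given $\F_k$. These are martingale differences with $|\Delta'_k|\le2b$ and $\EE_p|\Delta_k-\Delta'_k|\le2\,\EE_p[(|\Delta_k|-b)_+]$. We use the Azuma--Hoeffding inequality for $\sum_k\Delta_k'$ and Markov's inequality for $\sum_k(\Delta_k-\Delta'_k)$ to obtain
\[
\PP_p(|F_n-a_n|\ge t+1)\le2e^{-t^2/(8nb^2)}+Cn^{-r}.
\]
The choice $t=b\sqrt{8rn\log n}$ finishes the proof.
\end{proof}

\section{Non-random fluctuations}\label{sec:nonrand}
Concentration turns the pathwise bound~\eqref{eq:split} into a bound on the means. This way of using concentration is the one in~\cite{FJ22}, which follows~\cite{Z10}.

\begin{lemma}\label{lem:additive}
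If $2\le n\le m\le2n$, then $|a_{n+m}-a_n-a_m|\le C\psi_n$.
\end{lemma}

\begin{proof}
By~\eqref{eq:F}, we may assume that $n$ is large. Put $\ell:=\lceil\sqrt n\,\rceil$. By Proposition~\ref{prop:conc} with $r=d+1$, with probability at least $1-C/n$ each of the variables
\[
F_n,\quad F_m,\quad F_{m+\ell},\quad F_{n+m},\quad F_{m+\ell}\circ\theta_{n-\ell,x}\quad(|x|\le n)
\]
is within $C\psi_n$ of its mean. So there is an environment with this property in which, moreover, the conclusion of Lemma~\ref{lem:split} holds for both $n$ and $m$. Using it for $n$ with $i=m$, and for $m$ with $i=\ell$, we find
\[
|a_{n+m}-a_n-a_{m+\ell}|\le C\psi_n\qquad\text{and}\qquad|a_{m+\ell}-a_m|\le C\psi_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Proposition~\ref{prop:conc} and the Borel--Cantelli lemma show that $(F_n-a_n)/n\to0$ almost surely. Hence $a_n/n\to\f(\beta,p)$ by~\eqref{eq:F} and Theorem~\ref{thm:exist}. Lemma~\ref{lem:additive} now gives
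\[
|a_n-n\f(\beta,p)|\le\sum_{k\ge0}2^{-k-1}|a_{2^{k+1}n}-2a_{2^kn}|\le C\sum_{k\ge0}2^{-k}\psi_{2^kn}\le C\psi_n .
\]
Since $\rho(p)\ge\rho(p_0)$, Proposition~\ref{prop:conc} and~\eqref{eq:F} also give
\[
\Pb_p\big(|\log Z_n^\beta-a_n|\ge C\psi_n\big)\le Cn^{-r}.
\]
As $|\log Z_n^\beta-a_n|\le\kappa n$ under $\Pb_p$, the case $r=1$ shows that $|\Eb_p[\log Z_n^\beta]-a_n|\le C\psi_n$. We may therefore replace $a_n$ by $\Eb_p[\log Z_n^\beta]$ in both estimates.
\end{proof}

\begin{remark}\label{rem:exist}
In Sections~\ref{sec:conc} and~\ref{sec:nonrand}, Theorem~\ref{thm:exist} served only to identify $\lim a_n/n$. By a theorem of de Bruijn and Erd\H{o}s~\cite{dBE52}, this limit exists whenever $a_n\ge0$ and $a_{n+m}\le a_n+a_m+\phi(n+m)$ for $n\le m\le2n$, with $\phi$ positive, increasing and $\sum_n\phi(n)/n^2<\infty$. So Proposition~\ref{prop:conc} and Lemma~\ref{lem:additive} also prove Theorem~\ref{thm:exist} for the site model.
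\end{remark}

\appendix
\section{Comments on oriented percolation results}
For the contact process, the estimates in Theorem~\ref{thm:perc} are derived in~\cite{D91} from the renormalization of Bezuidenhout and Grimmett~\cite{BG90}. For oriented site percolation, with our convention on the first site of a path, they are recorded by Hartarsky and Szab\'o~\cite{HS22}. Our model is theirs in dimension $d+1$, with neighborhood $\{(x,1):|x|\le1\}$. The bound~\eqref{eq:finite} is part of their Theorem~4.3. The bound~\eqref{eq:coupled} follows by summing over $y$ the estimate on the coupled region in their Theorem~4.7, where the drift vector can be taken to be zero because the neighborhood is symmetric. The same two estimates are among the inputs of~\cite{FJ22}, where they are needed with constants uniform in $p$.

\end{document}
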